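# A short proof of Avila's theorem on limit-periodic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avila proved that over any minimal translation of a Cantor group, a dense set of potentials has, at every nonzero coupling, a spectrum of measure zero and a continuous positive Lyapunov exponent. We give a short proof that uses only the Thouless formula, the min–max principle and basic Floquet theory. The potential is a single series of one-site bumps and sawtooth functions. No growth estimate for products of transfer matrices is needed.

## 1. Introduction

Let $f$ be a minimal translation of a Cantor group $X$, with Haar measure $\mu$. For $V\in C(X,\mathbb R)$ and $x\in X$, define on $\ell^2(\mathbb Z)$
$$(H_{V,x}\psi)(j)=\psi(j+1)+\psi(j-1)+V(f^jx)\psi(j).$$
Its spectrum $\Sigma(V)$ does not depend on $x$. The Lyapunov exponent at $z\in\mathbb C$ is
$$L(z,V)=\lim_{\ell\to\infty}\frac1\ell\int\log\big\|T(z-V(f^{\ell-1}x))\cdots T(z-V(x))\big\|\,d\mu(x)\ge0,\qquad T(c)=\begin{pmatrix}c&-1\\1&0\end{pmatrix}.$$

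**Theorem 1** (Avila [1]). *For a dense set of $v\in C(X,\mathbb R)$ and every $\lambda\ne0$, the spectrum $\Sigma(\lambda v)$ has zero Lebesgue measure, and $E\mapsto L(E,\lambda v)$ is a continuous positive function on $\mathbb R$.*

### Previous work

Avila's proof is an induction on finite families of periodic potentials. Its hardest step shows that concatenating the members of a family nearly preserves their average Lyapunov exponent. That step separates large matrices from small ones, controls the angles between expanding and contracting directions, and excludes bad parameters. Further arguments bound the measure of the spectrum and identify the exponent of the limit.

Damanik and Gan [6] refined the same construction to obtain purely singular continuous spectrum of Hausdorff dimension zero (see also [1, Remark 1.1]). I know of no proof of Theorem 1 along other lines.

Each half of the theorem is easier alone. For thin spectra, see [5] and the survey [4]. For positivity, Avila and Damanik [2] obtain a dense set of potentials with smooth positive exponent over very general dynamics. In their result the coupling is fixed, the spectrum is a finite union of intervals, and the starting point comes from Kotani theory.

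### What is new

The contribution of this paper is a simpler proof of Theorem 1. For a periodic $w$, we take
$$v(j)=w(j)+\sum_{k\ge1}\frac1{n_{k-1}^2}\Big(\mathbf 1_{q_k\mathbb Z}(j)+\Big\{\frac j{n_k}\Big\}\Big),$$
where $\{\cdot\}$ is the fractional part and the periods $n_0\mid q_1\mid n_1\mid q_2\mid\cdots$ grow fast.

Translating a sawtooth adds a constant to it, except on a set of small density. By min–max, this gives a Hölder bound on the density of states of $v$ *that does not depend on the choice of the later periods*. This bound replaces the hard step in [1]. It gives continuity of $L$ at once, and it reduces positivity to a statement at complex energies, where weak convergence suffices. Zero measure then follows from positivity in a few lines.

The proof also gives the following.

**Theorem 2.** *The dense set in Theorem 1 can be chosen to have either one of the following additional properties.*

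*(a) For all $\lambda\neq0$, the integrated density of states of $\lambda v$ is Hölder continuous. Moreover, $L(E,\lambda v)$ is locally Hölder continuous in $(E,\lambda)\in\mathbb R\times(\mathbb R\setminus\{0\})$.*

*(b) For all $\lambda\ne0$, the spectrum $\Sigma(\lambda v)$ has Hausdorff dimension zero.*

Part (b) is known [1, 6]. I have not seen (a) stated before.

### Borrowed ideas

Opening gaps with a one-site bump, moving them by adding constants, and making the next perturbation polynomially small in the period all come from [1]. Approximating a convolution of the density of states is the method of [2]. Lemma 3 is the translation symmetry behind Wannier–Stark ladders; for a related use of monotonicity, see Jitomirskaya and Kachkovskiy [7]. Comparing $L(E+i\eta)$ with $L(E)$ on average goes back to Surace [9], and was used to bound spectra by Last and Shamis [8].

## 2. Standard facts

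We write $\|\cdot\|$ for the supremum norm of a potential and $|\cdot|$ for the Lebesgue measure of a set. The standard basis of $\ell^2(\mathbb Z)$ is $(e_j)$.

**Periods.** Identify $V\in C(X,\mathbb R)$ with the sequence $V(j)=V(f^j0)$, where $0$ is the identity of $X$, and write $H_V=H_{V,0}$. By minimality, this identification preserves the norm and $X$ is abelian.

The open subgroups $Y$ of $X$ form a neighbourhood basis of $0$. Call their indices *admissible*. If $Y$ has index $n$, then $X/Y$ is cyclic and generated by the class of $f(0)$. So the functions on $X/Y$ are exactly the $n$-periodic sequences. By uniform continuity, the sequences with an admissible period are dense in $C(X,\mathbb R)$. Since $X$ is infinite, every admissible number has arbitrarily large admissible multiples. All periods of potentials below are admissible, and they need not be minimal.

**Density of states** ([3, 10]; see also [11, Ch. 5]). Define a probability measure $\nu_V$, supported on $\Sigma(V)$, by
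$$\int g\,d\nu_V=\int\langle e_0,g(H_{V,x})e_0\rangle\,d\mu(x).$$
It has no atoms. For every $x$, it is the weak limit of the normalized eigenvalue counting measures of the truncations of $H_{V,x}$ to $\{0,\dots,\ell-1\}$. Its distribution function $N_V$ is the integrated density of states. The *Thouless formula* states that
$$L(z,V)=\int\log|z-\xi|\,d\nu_V(\xi)\qquad\text{for every }z\in\mathbb C.$$

We record three consequences, for real $E,E'$ and $\eta>0$. The function $\xi\mapsto\log|\xi+i\eta|$ is $1/\eta$-Lipschitz, and the ordered eigenvalues of a truncation are $1$-Lipschitz in $V$. Hence
$$|L(E+i\eta,V)-L(E'+i\eta,V')|\le\frac{|E-E'|+\|V-V'\|}{\eta}.\tag{1}$$
Next,
$$L(E+i\eta,V)-L(E,V)=\int h\Big(\frac{|E-\xi|}\eta\Big)d\nu_V(\xi),\qquad h(y)=\tfrac12\log(1+y^{-2}).$$
Since $-h'(y)=1/(y(1+y^2))$ and $\int_0^\infty h=\pi/2$, Fubini's theorem gives
$$L(E+i\eta,V)-L(E,V)=\int_0^\infty\frac{\nu_V([E-\eta y,E+\eta y])}{y(1+y^2)}\,dy\ \ge 0,\tag{2}$$
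$$\int_{\mathbb R}\big(L(E+i\eta,V)-L(E,V)\big)\,dE=\pi\eta.\tag{3}$$

**Floquet theory** ([4, §2], [11, Ch. 7]). Let $V$ be $n$-periodic, with monodromy matrix $M(E)=T(E-V(n-1))\cdots T(E-V(0))$. Its trace is a polynomial of degree $n$ in $E$.

* $nL(E,V)$ is the logarithm of the spectral radius of $M(E)$. So $L$ is jointly continuous in $E$ and the $n$ values of $V$. It vanishes exactly on $\Sigma(V)$.
* $\Sigma(V)$ is the union of $n$ nondegenerate closed intervals with disjoint interiors, called bands. If two bands meet at $E$, then $M(E)=\pm\mathrm{Id}$.
* Each band has length at most $2\pi/n$. Indeed, let $S$ be the shift on $\ell^2(\mathbb Z/n\mathbb Z)$. The bands are the ranges, for $0\le\theta\le\pi/n$, of the ordered eigenvalues of $e^{i\theta}S+e^{-i\theta}S^{-1}+V$, and this matrix is $2$-Lipschitz in $\theta$.

## 3. Three lemmas

**Lemma 3** (translation bounds the density of states). *Let $m\in\mathbb Z$ and $t>0$. Suppose that $V(j+m)\ge V(j)+t$ for all $j$ outside a periodic set $B\subset\mathbb Z$ of density $\beta$. Then $\nu_{\lambda V}(I)\le\beta$ for every $\lambda\neq0$ and every interval $I$ with $|I|\le|\lambda|t$.*

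*Proof.* Let $A$ and $A'$ be the truncations to $\{0,\dots,\ell-1\}$ with potentials $\lambda V$ and $\lambda V(\cdot+m)$. Take them in this order if $\lambda>0$, and in the opposite order if $\lambda<0$. Then $A'\ge A+|\lambda|t$ as quadratic forms on the vectors that vanish on $B$. By min–max,
$$\#\{\text{eigenvalues of }A'\text{ that are}\le E+|\lambda|t\}\le\#\{\text{eigenvalues of }A\text{ that are}\le E\}+\#(B\cap[0,\ell)).$$
Both normalized counting measures converge to the atomless measure $\nu_{\lambda V}$. Dividing by $\ell$ and letting $\ell\to\infty$ gives $N_{\lambda V}(E+|\lambda|t)\le N_{\lambda V}(E)+\beta$ for every $E$. ∎

**Lemma 4** (a bump opens gaps). *Let $w$ be $p$-periodic, let $p\mid q$, and let $b\ne0$. Then every interval contained in $\Sigma(w+b\mathbf 1_{q\mathbb Z})$ has length at most $6\pi p/q$.*

*Proof.* Let $M(E)$ be the monodromy matrix of $w$ over the period $p$. Since $T(c-b)=T(c)\begin{pmatrix}1&0\\b&1\end{pmatrix}$, the monodromy matrix of $w+b\mathbf 1_{q\mathbb Z}$ is
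$$M(E)^{q/p}\begin{pmatrix}1&0\\b&1\end{pmatrix}.$$
If two of its bands meet at $E$, this product is $\pm\mathrm{Id}$. Then $M(E)^{q/p}$ is not diagonalizable over $\mathbb C$, so neither is $M(E)$. Hence $\operatorname{tr}M(E)=\pm2$, which holds for at most $2p$ energies. A component of the spectrum therefore consists of at most $2p+1\le3p$ bands, each of length at most $2\pi/q$. ∎

Let $s_n(j)=\{j/n\}\in[0,1)$ be the sawtooth of period $n$.

**Lemma 5** (a slow sawtooth averages over energy). *Let $u$ be $q$-periodic, $b\in\mathbb R$ and $\operatorname{Im}z>0$. As $n\to\infty$ through admissible multiples of $q$,*
$$L(z,u+bs_n)\longrightarrow\int_0^1L(z-bt,u)\,dt.$$

*Proof.* Fix an integer $d\ge0$ and put $g_j(t)=\langle e_j,(H_u+bt)^de_j\rangle$. This is a polynomial in $t$ and is $q$-periodic in $j$.

For any $V$, the entry $\langle e_j,H_V^de_j\rangle$ is a fixed polynomial in $V(j-d),\dots,V(j+d)$. If $d\le j<n-d$, then $s_n$ differs from the constant $j/n$ by at most $d/n$ at these sites. Therefore
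$$\int\xi^d\,d\nu_{u+bs_n}(\xi)=\frac1n\sum_{j=0}^{n-1}\langle e_j,H_{u+bs_n}^de_j\rangle=\frac1n\sum_{j=0}^{n-1}g_j(j/n)+O(1/n).$$
Each residue class modulo $q$ contributes a Riemann sum, so the limit is
$$\frac1q\sum_{j=0}^{q-1}\int_0^1g_j(t)\,dt=\int_0^1\!\!\int(\xi+bt)^d\,d\nu_u(\xi)\,dt.$$
All these measures are supported in one compact interval. By the Weierstrass theorem we may replace $\xi^d$ by the continuous function $\log|z-\xi|$. The Thouless formula finishes the proof. ∎

## 4. Proof of Theorem 1

### The potential

Let $w$ be periodic, with an admissible period $n_0\ge9$. For $k\ge1$ put $a_k=n_{k-1}^{-2}$, and take admissible $q_k,n_k$ with
$$n_{k-1}\mid q_k\mid n_k,\qquad q_k\ge\frac{20\,k\,n_{k-1}}{a_k},\qquad n_k\ge q_k^2.\tag{4}$$
Step 2 will impose one further lower bound on each $n_k$. Define
$$v_0=w,\qquad u_k=v_{k-1}+a_k\mathbf 1_{q_k\mathbb Z},\qquad v_k=u_k+a_ks_{n_k}.$$
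Thus $u_k$ is $q_k$-periodic and $v_k$ is $n_k$-periodic. By (4),
$$4a_{k+1}\le4n_k^{-2}\le4q_k^{-1}n_k^{-1/2}\le a_kn_k^{-1/2}.\tag{5}$$
In particular $a_{k+1}\le a_k/2$. So $v_k$ converges to some $v\in C(X,\mathbb R)$, and
$$0\le v-v_k\le4a_{k+1}\le4n_k^{-2}\qquad(k\ge0).\tag{6}$$
The periodic potentials $w$ are dense, and $n_0$ can be taken arbitrarily large for a given $w$. By (6) with $k=0$, it suffices to show that $v$ has the required properties.

### Step 1: continuity

This step holds for every choice of periods satisfying (4). Let $\lambda\ne0$ and $0<\rho<n_0^{-1/2}$, and choose $k\ge1$ with
$$n_k^{-1/2}\le\rho<n_{k-1}^{-1/2}.$$
Since $q_k/n_k\le n_k^{-1/2}\le\rho$, some multiple $m$ of $q_k$ satisfies $2\rho\le m/n_k\le3\rho<1$. Consider the effect of translation by $m$ on the three terms of
$$v=u_k+a_ks_{n_k}+(v-v_k).$$

* The first term is unchanged.
* The second increases by $a_km/n_k\ge2a_k\rho$, except on $m$ residue classes modulo $n_k$.
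* The third changes by at most $4a_{k+1}\le a_k\rho$, by (5) and (6).

So $v(j+m)\ge v(j)+a_k\rho$ outside a periodic set of density at most $3\rho$. Lemma 3 gives
$$\nu_{\lambda v}(I)\le3\rho\qquad\text{for all intervals with }|I|\le|\lambda|a_k\rho.\tag{7}$$

Now $a_k=n_{k-1}^{-2}\ge\rho^4$. So every interval of length $|\lambda|\rho^5$ has mass at most $3\rho\le\sqrt{n_0}\,\rho$. The bound $\sqrt{n_0}\,\rho$ holds trivially for $\rho\ge n_0^{-1/2}$ as well. Hence every interval $I$ satisfies
$$\nu_{\lambda v}(I)\le\sqrt{n_0}\,\big(|I|/|\lambda|\big)^{1/5}.\tag{8}$$
Inserting this in (2), we obtain for all $E\in\mathbb R$ and $\eta>0$
$$0\le L(E+i\eta,\lambda v)-L(E,\lambda v)\le\omega(\eta/|\lambda|),\tag{9}$$
where $\omega(t)=Ct^{1/5}$ and **$C$ depends only on $n_0$**.

By (1) and (9), $L(\cdot,\lambda v)$ is a uniform limit of Lipschitz functions on $\mathbb R$. It is therefore continuous.

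### Step 2: positivity

We now choose the periods inductively. Given $v_{k-1}$ and $n_{k-1}$, take any $q_k$ allowed by (4). This determines $u_k$. We will choose $n_k$ so that, whatever the later choices, $L(E,\lambda v)>0$ on
$$K_k=\{(E,\lambda):|E|\le k,\ 1/k\le|\lambda|\le k\}.$$
This suffices, because these sets exhaust $\mathbb R\times(\mathbb R\setminus\{0\})$.

For $(E,\lambda)\in K_k$, the segment $\{E-\lambda a_kt:0\le t\le1\}$ has length at least $a_k/k$. By (4), this exceeds $6\pi n_{k-1}/q_k$. By Lemma 4, the segment is not contained in $\Sigma(\lambda u_k)$. Hence the continuous function
$$F(E,\lambda)=\int_0^1L(E-\lambda a_kt,\lambda u_k)\,dt$$
is positive on the compact set $K_k$. Call its minimum there $4\delta$, and fix $\eta>0$ with $\omega(k\eta)\le\delta$.

By Lemma 5 and the inequality in (2), for $(E,\lambda)\in K_k$ we have
$$\lim_{n\to\infty}L\big(E+i\eta,\lambda(u_k+a_ks_n)\big)=\int_0^1L(E+i\eta-\lambda a_kt,\lambda u_k)\,dt\ge F(E,\lambda)\ge4\delta.$$
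By (1), the functions on the left are Lipschitz in $(E,\lambda)$ uniformly in $n$. So the convergence is uniform on $K_k$. Choose $n_k$, subject to (4), so large that
$$L(E+i\eta,\lambda v_k)\ge3\delta\ \text{ on }K_k\qquad\text{and}\qquad4kn_k^{-2}\le\eta\delta.$$

For any later choices satisfying (4), estimate (6) gives $\|\lambda v-\lambda v_k\|\le\eta\delta$ when $|\lambda|\le k$. Using (9) and then (1), we get on $K_k$
$$L(E,\lambda v)\ge L(E+i\eta,\lambda v)-\delta\ge L(E+i\eta,\lambda v_k)-2\delta\ge\delta>0.$$

### Step 3: zero measure

Fix $\lambda\ne0$. The function $L(\cdot,\lambda v)$ is continuous and positive. By the Thouless formula it tends to infinity as $|E|\to\infty$. So it is bounded below on $\mathbb R$ by some $2\gamma>0$.

Put $r_k=4|\lambda|a_{k+1}$, so that $\|\lambda v-\lambda v_k\|\le r_k$, and let $\eta=r_k/\gamma$. By (1) and (2), for every real $E$,
$$L(E+i\eta,\lambda v_k)\ge L(E+i\eta,\lambda v)-\gamma\ge\gamma.$$
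On the other hand, $L(E,\lambda v_k)=0$ for $E\in\Sigma(\lambda v_k)$. Apply (3) to $\lambda v_k$. Its integrand is nonnegative, so $\gamma|\Sigma(\lambda v_k)|\le\pi\eta$. That is,
$$|\Sigma(\lambda v_k)|\le\pi\gamma^{-2}r_k.$$

By self-adjointness, $\Sigma(\lambda v)$ lies within distance $r_k$ of $\Sigma(\lambda v_k)$, which consists of $n_k$ bands. Hence
$$\Sigma(\lambda v)\text{ is covered by }n_k\text{ intervals of length at most }C_\lambda a_{k+1},\tag{10}$$
where $C_\lambda=4|\lambda|(\pi\gamma^{-2}+2)$ does not depend on $k$. Since $n_ka_{k+1}\le1/n_k\to0$, we conclude that $|\Sigma(\lambda v)|=0$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

**(a)** Take the potential constructed above. By (8), $N_{\lambda v}$ is $\frac15$-Hölder. Let $(E,\lambda)$ and $(E',\lambda')$ be distinct points of $K_k$, and put $\Delta=|E-E'|+|\lambda-\lambda'|$. By (1) and (9),
$$|L(E,\lambda v)-L(E',\lambda'v)|\le C(k\eta)^{1/5}+(1+\|v\|)\Delta/\eta.$$
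Taking $\eta=\Delta^{5/6}$ shows that $L$ is $\frac16$-Hölder on $K_k$.

**(b)** Repeat the construction with $a_k=\exp(-\log^2n_{k-1})$. Since $n_0\ge9>e^2$, we have $a_k\le n_{k-1}^{-2}$. Section 4 used only this upper bound, except in passing from (7) to (9). We redo that passage.

In (7) we have $\rho<n_{k-1}^{-1/2}\le1/3$, so
$$a_k\rho\ge\rho\exp(-4\log^2\rho)\ge\exp(-5\log^2\rho).$$
Thus (8) is replaced by
$$\nu_{\lambda v}(I)\le\varphi(|I|/|\lambda|),\qquad\varphi(t)=\sqrt{n_0}\,\exp\Big(-\sqrt{\tfrac15\log^+(1/t)}\Big).$$
By (2), estimate (9) now holds with
$$\omega(t)=\int_0^\infty\frac{\varphi(2ty)}{y(1+y^2)}\,dy.$$

The function $\varphi$ is bounded and nondecreasing, tends to $0$ at $0$, and satisfies $\int_0^1\varphi(t)\,dt/t<\infty$. So $\omega$ is finite and nondecreasing, depends only on $n_0$, and tends to $0$ at $0$ by dominated convergence. Section 4 used no other property of $\omega$.

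The conclusions of Theorem 1 and the covering (10) therefore hold for the new potential. Now $n_ka_{k+1}^\alpha\to0$ for every $\alpha>0$, so $\Sigma(\lambda v)$ has Hausdorff dimension zero. ∎

Properties (a) and (b) cannot hold for the same $v$. A measure with Hölder distribution function gives no mass to a set of Hausdorff dimension zero.

## References

1. A. Avila, *On the spectrum and Lyapunov exponent of limit periodic Schrödinger operators*, Comm. Math. Phys. 288 (2009), 907–918; arXiv:0807.4339.
2. A. Avila and D. Damanik, *Dense phenomena for ergodic Schrödinger operators: I. Spectrum, integrated density of states, and Lyapunov exponent*, arXiv:2506.14259.
3. J. Avron and B. Simon, *Almost periodic Schrödinger operators II. The integrated density of states*, Duke Math. J. 50 (1983), 369–391.
4. D. Damanik and J. Fillman, *Spectral properties of limit-periodic operators*, arXiv:1802.05794.
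5. D. Damanik, J. Fillman and M. Lukic, *Limit-periodic continuum Schrödinger operators with zero measure Cantor spectrum*, J. Spectr. Theory 7 (2017); arXiv:1508.04696.
6. D. Damanik and Z. Gan, *Limit-periodic Schrödinger operators in the regime of positive Lyapunov exponents*, J. Funct. Anal. 258 (2010); arXiv:0906.3340.
7. S. Jitomirskaya and I. Kachkovskiy, *All couplings localization for quasiperiodic operators with monotone potentials*, J. Eur. Math. Soc. 21 (2019).
8. Y. Last and M. Shamis, *Zero Hausdorff dimension spectrum for the almost Mathieu operator*, Comm. Math. Phys. 348 (2016); arXiv:1510.07651.
9. S. Surace, *Positive Lyapunov exponents for a class of ergodic Schrödinger operators*, Comm. Math. Phys. 162 (1994).
10. W. Craig and B. Simon, *Subharmonicity of the Lyaponov index*, Duke Math. J. 50 (1983), 551–560.
11. G. Teschl, *Jacobi Operators and Completely Integrable Nonlinear Lattices*, Math. Surveys Monogr. 72, Amer. Math. Soc., 2000.
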